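\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\Gb}{\overline G}
\newcommand{\Kb}{\overline K}
\newcommand{\Xb}{\overline X}
\newcommand{\Yb}{\overline Y}
\newcommand{\Cb}{\overline C}
\newcommand{\va}{\varphi}
\newcommand{\Pf}{\par\smallskip\noindent{\sl Proof. }}
\newcommand{\Fp}{\hfill$\Box$\par\bigskip}

\begin{document}
\title{On localizations of simple groups with arbitrary center}
\author{Claude}
\date{Autonomous unpublished manuscript}
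\maketitle

\begin{abstract}
By a {\it localization} of a group $H$ we mean a homomorphism $H\to G$ that induces a bijection $\End G\to\Hom(H,G)$. A problem of G\"obel and Trlifaj asks for the possible centers of $G$ when $H$ is simple. Let $H$ be any non-abelian simple group, finite or infinite, with no subgroup isomorphic to $H\times H$. We prove that every abelian group is the center of arbitrarily large localizations of $H$. If $H$ is finite, or countable, complete and co-hopfian, these can be taken quasi-simple. The hypothesis on $H\times H$ cannot be dropped: every group embeds in a simple group all of whose localizations have trivial center. The proofs use an embedding theorem of Obraztsov, actions on trees, and infinite symmetric groups.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

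A localization of a non-abelian simple group may have a non-trivial center. G\"obel and Trlifaj \cite[Problem 30.4(4)]{GT12} posed the corresponding realization problem: to find the abelian groups that arise in this way. We show that all of them do, and that the simple group can be prescribed as well, subject to one restriction which cannot be omitted; see Theorems \ref{main} and \ref{centerless}.

Recall that $i:H\to G$ is a localization if each homomorphism $H\to G$ has the form $\psi i$ for exactly one endomorphism $\psi$ of $G$. These maps are the coaugmentations $H\to LH$ of idempotent functors on groups \cite[Lemma 2.1]{Cas00}, the algebraic counterparts of the homotopical localizations of Farjoun \cite{Far96}. Much of the literature concerns the properties they preserve. Libman \cite{Lib00} showed that finiteness can be lost, and Ivanov--Kadantsev \cite{IK26} recently did the same for nilpotency. Localizations between finite simple groups were studied by Rodr\'{\i}guez--Scherer--Th\'evenaz \cite{RST02}, and Rodr\'{\i}guez--Scherer--Viruel \cite{RSV06} obtained examples with non-trivial finite center by passing to universal central extensions. Every finite non-abelian simple group has arbitrarily large simple localizations, by G\"obel--Rodr\'{\i}guez--Shelah \cite{GRS02} and G\"obel--Shelah \cite{GS02}. Other large localizations are due to Prze\'zdziecki \cite{Pr08,Pr10}.

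The closest earlier result is the main theorem of Flores and Rodr\'{\i}guez \cite{FR18}. They start from a countable, complete, co-hopfian simple group $H$ without involutions, whose proper subgroups are all cyclic of suitable orders. They construct a simple, complete, co-hopfian localization $H\subset G$ with free abelian Schur multiplier. For each countable abelian group $A$ they then lift it to a localization $\overline H\subset\Gb$ of central extensions, where $\Gb$ has center $A$. Thus $A$ is countable, $H$ is very special, and the group $\overline H$ being localized is only known to be quasi-simple.

Let $H$ be a non-abelian simple group and $A$ an abelian group, both of any cardinality. We will prove the following statements, in which $\fz$ denotes the center.
\begin{itemize}
\item[(a)] If $H\times H$ does not embed in $H$, then for every infinite cardinal $\kappa\ge|A|$ with $\kappa^{|H|}=\kappa$ there is a localization $H\subset\Gb$ with $\Gb$ perfect of cardinality $\kappa$ and $\fz\Gb\cong A$.
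\item[(b)] If $H$ is countable and is the only subgroup of $\Aut H$ isomorphic to $H$, then there is a simple, complete, co-hopfian localization $H\subset K$ which lifts to a localization $H\subset\Kb$, with $\Kb$ quasi-simple and $\fz\Kb\cong A$.
\item[(c)] Statement (a) is false without its hypothesis, for every $A\neq1$. There are simple groups, including countable ones, no localization of which has a non-trivial abelian normal subgroup.
\end{itemize}
Statement (a) covers all finite, all co-hopfian and all linear non-abelian simple groups. (Chains of centralizers in a linear group have bounded length, so it cannot contain $H^n$ for all $n$.) Statement (b) covers the finite ones and all the groups $H$ allowed in \cite{FR18}. In contrast with \cite{FR18}, we build the center directly, and we do not prescribe the Schur multiplier or the exponent of $K$.

In Section \ref{s:rigid} we embed an arbitrary group in a quasi-simple group $\Kb$ with center $A$ and very few endomorphisms. As in \cite{FR18}, the input is a theorem of Obraztsov. Fournier-Facio \cite{FF26} has used Obraztsov's work to embed any group malnormally in a simple, complete, co-hopfian group; we need in addition the center and a particular system of generating subgroups. Transfinite chains of amalgams were used for localizations in \cite{GRS02,GS02}, and the coding of rigid graphs by amalgams in \cite{Pr10}.

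The main difficulty in (a) is that every self-embedding of $H$ has to be extended, and that further copies of $H$ may appear during the construction. In Section \ref{s:amalgam} we attach a copy of $\Kb$ along each embedding of $H$, making it commute with the centralizer of the image. This is modelled on Baumslag's adjunction of unique roots \cite{Ba60}. Section \ref{s:sym} prepares (c). It uses a variant of the infinite shift familiar from proofs of acyclicity, as in \cite{HM83}. The three statements are proved in Section \ref{s:main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Quasi-simple groups with few endomorphisms}\label{s:rigid}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We work in ZFC. Maps act on the left, $x^g=g^{-1}xg$, and $\fc_GP$ is the centralizer of $P$ in $G$. A \emph{copy} of $H$ is a subgroup isomorphic to $H$. A subgroup $D\subseteq X$ is \emph{malnormal} if $D\cap D^g=1$ for all $g\in X\setminus D$. A group is \emph{complete} if it is centerless and has only inner automorphisms, and \emph{co-hopfian} if it contains no proper copy of itself. A \emph{quasi-simple} group is a perfect central extension of a simple group; its proper normal subgroups are central.

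Fix an abelian group $A$. A barred group $\Xb$ will contain $A$ as a central subgroup, and then $X=\Xb/A$. We often use that two homomorphisms from a perfect group to $\Xb$ are equal if they agree modulo $A$.

Actions on trees are without inversions, and \emph{property FA} means that every such action fixes a vertex. We take the following facts from \cite[Chapter I]{Se80}.
\begin{itemize}
\item[(T1)] An element which fixes no vertex is \emph{hyperbolic}: it translates a unique line, its axis. An element which maps a half-tree properly into itself is hyperbolic. A finitely generated group without hyperbolic elements fixes a vertex.
\item[(T2)] A finitely generated perfect group which is not a proper amalgam has property FA.
\item[(T3)] A group acting with trivial edge stabilizers is a free product of a free group and of vertex stabilizers. Any given vertex stabilizer can be taken as one of the factors.
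\end{itemize}

The next result, proved by the methods of Ol'shanskii \cite{Ol91}, is a special case of \cite[Theorem C]{Ob96}; see \cite[Theorem 2.1]{FF26} for the formulation that includes malnormality.

\begin{theorem}[Obraztsov]\label{Obra}
Any two non-trivial countable torsion-free groups $E$ and $Q$ embed as malnormal subgroups in a simple complete group $S$ such that:
\begin{enumerate}
\item[(1)] if $P\in\{E,Q\}$, $1\ne x\in P$ and $y\in S\setminus P$, then $\langle x,y\rangle=S$;
\item[(2)] every proper subgroup of $S$ is infinite cyclic or conjugate into $E$ or $Q$.
\end{enumerate}
\end{theorem}

The general statement also allows infinite dihedral subgroups in (2). They do not occur here, since the same statement excludes subgroups of order $2$.

\begin{lemma}\label{markers}
There are groups $S_0,S_1,S_2$, with free subgroups $E_0,E_1,E_2$ of ranks $2,2,4$, such that the following holds.
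\begin{enumerate}
\item[(1)] $S_i$ is finitely generated, torsion-free, simple, and has property FA.
\item[(2)] $E_i$ is malnormal in $S_i$ and contains every proper subgroup of $S_i$ that meets it non-trivially. Some infinite cyclic subgroup of $S_i$ meets all conjugates of $E_i$ trivially.
\item[(3)] Proper subgroups of $S_i$ are free or abelian. In particular, non-trivial elements have abelian centralizers.
\item[(4)] If $S_i\to S_j$ is a non-trivial homomorphism, then $i=j$ and it is an inner automorphism.
\end{enumerate}
Given a countable group $H$, we can also arrange that no $S_i$ embeds in $H$.
\end{lemma}
\Pf For a non-empty set $\pi$ of primes, apply Theorem \ref{Obra} to $E=E_i$ and $Q=\Z[1/p:p\in\pi]$. The resulting group $S$ is $2$-generated and torsion-free, and it satisfies (2) and (3). For the last part of (2), note that $Q$ is not free and therefore meets every conjugate of $E$ trivially.

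Suppose that $S=L_1*_CL_2$ is a proper amalgam. By simplicity $C\ne1$. If one $L_j$ lies in a conjugate of $E$ or $Q$, then the other lies in the same conjugate by Theorem \ref{Obra}(1), which is absurd. So both are cyclic and $C$ is central, which is absurd too. Hence $S$ has property FA by (T2).

We recover $\pi$ from $S$ as the set of primes $p$ for which $\Z[1/p]$ embeds in $S$. Choose different sets $\pi$ for $i=0,1,2$. A non-trivial homomorphism $S_i\to S_j$ is injective, and surjective by (3). So $i=j$, and (4) follows from completeness. Finally, there are uncountably many choices of $\pi$, while a countable group has only countably many finitely generated subgroups. \Fp

Fix such groups and a basis of each $E_i$. Let $D$ be any group, let $\kappa\ge|D|,|A|$ be an infinite cardinal, and let $F$ be free on elements $x_v,y_v$ $(v<\kappa)$. Put
$$X_0=D*S_0*F,\qquad \Xb_0=X_0\times A .$$
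An element of a group containing $X_0$ is \emph{regular} if it is not conjugate into $D$. A tuple of length at least two is \emph{admissible} if every non-trivial reduced word in its entries is regular. A \emph{tower} is a continuous well-ordered chain of groups $\Xb_\alpha$ in which
$$\Xb_{\alpha+1}=\Xb_\alpha*_{E_i\times A}(S_i\times A),\qquad\text{and so}\qquad X_{\alpha+1}=X_\alpha*_{E_i}S_i .$$
Here $i\in\{1,2\}$, and the basis of $E_i$ is identified with a tuple in $\Xb_\alpha$ whose image in $X_\alpha$ is admissible. We say that $S_i$ is \emph{attached} along this tuple.

In the Bass--Serre tree of $X_{\alpha+1}$ we call the cosets of $X_\alpha$ \emph{old} vertices and the cosets of $S_i$ \emph{new} vertices. Since $E_i$ is malnormal in $S_i$, a non-trivial element fixes at most one old vertex. It follows that $D$ and each $X_\alpha$ are malnormal in all later terms. In particular, regularity, admissibility and conjugacy of tuples do not change as we go up the tower.

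Let $X$ be a term of a tower. An embedding $S_i\to X$ is \emph{standard} if it is conjugate to the inclusion of $S_0$ or of an attached group. Its image is then called a \emph{marker}. A standard embedding lifts uniquely to $\Xb$, and the image of the lift is a \emph{lifted marker}.

\begin{lemma}\label{tower}
The following holds in every term $X$ of a tower.
\begin{enumerate}
\item[(a)] Non-trivial elements of markers are regular.
\item[(b)] Regular elements have infinite order and abelian centralizers. Hence, if $x\neq1$ and $\fc_Xx$ is non-abelian, then $\fc_Xx$ is conjugate into $D$. Admissible tuples and markers have trivial centralizers.
\item[(c)] A homomorphism $S_i\to X$ is standard or has image conjugate into $D$.
\item[(d)] If $X=X_{\alpha+1}$, there is $b\in X$ such that $(a,b)$ is admissible for all regular $a\in X_\alpha$, and $gg^b$ is regular for all $1\ne g\in X_\alpha$.
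\end{enumerate}
\end{lemma}
\Pf (a) This is clear for $S_0$. A non-trivial element of an attached group $S_i$ either fixes no old vertex or is conjugate into $E_i$. It is regular in both cases.

(b) Conjugate a regular element $x$ into the earliest possible term. By malnormality this term contains $\fc_Xx$. If it is $X_0$, we use Lemma \ref{markers} and the description of centralizers in a free product. Otherwise it is some $X_{\alpha+1}$, and $x$ fixes no old vertex. If $x$ fixes a new vertex, that vertex is unique, so $\fc_Xx$ lies in a marker. If $x$ is hyperbolic, then $\fc_Xx$ acts faithfully by translations on the axis. This proves the first assertion. The others follow from it, from (a), and from the malnormality of $D$.

(c) Conjugate the image, which is finitely generated, into the earliest possible term. By property FA it then lies in a conjugate of $D$, of $F$, or in a marker. Now apply Lemma \ref{markers}(4).

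(d) Take a geodesic $v_0,w_0,v_1,w_1$ starting at the vertex $v_0=X_\alpha$. By Lemma \ref{markers}(2) there is $b\neq1$ fixing $w_1$ such that no $b^n$ with $n\neq0$ fixes an edge. Removing the edge $e=w_0v_1$ leaves half-trees $T^-\ni v_0$ and $T^+\ni w_1$. No non-trivial element of $X_\alpha$ or of $\langle b\rangle$ fixes $e$. Therefore
$$gT^+\subseteq T^-\setminus\{v_0\}\quad(1\ne g\in X_\alpha),\qquad b^nT^-\subseteq T^+\quad(n\ne0).$$
So every alternating product $g_1b^{n_1}\cdots g_kb^{n_k}$ with $k\geq 1$ is hyperbolic, and hence regular. This applies to $gg^b$. A non-trivial word in $a$ and $b$ is conjugate to such a product or to a non-trivial power of $a$ or $b$. These powers are regular by (a), (b) and malnormality. \Fp

We now specify the tower. Enumerate $D\times A=\{d_v\mid v<\kappa\}$, allowing repetitions, and put
$$\Yb=\{x_v,\ y_v,\ d_vx_vy_v\mid v<\kappa\}\subseteq\Xb_0 .$$
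Then $\Yb$ and $S_0$ generate $\Xb_0$, and $\Yb$ maps bijectively onto a set $Y$ of pairwise non-conjugate elements of $X_0$. Write $\bar y\in\Yb$ for the element over $y\in Y$, and $(c_1,c_2)$ for the basis of $E_0$. For distinct $y,y'\in Y$ the tuple $(c_1,c_2,y,y')$ is admissible, because killing $D$ sends it to a basis of a free subgroup of $S_0*F$.

By Vop\v enka--Pultr--Hedrl\'{\i}n \cite{VPH65}, every set carries a binary relation that is preserved by no self-map except the identity. Let $R$ be such a relation on $Y$. It has no loops, and every point of $Y$ occurs in some pair of $R$. Our tower consists of three parts.
\begin{enumerate}
\item[(i)] Attach $S_2$ along $(c_1,c_2,\bar y,\bar y')$ for each $(y,y')\in R$.
\item[(ii)] Attach $S_1$ along $(\bar y,\bar y')$ for all distinct $y,y'\in Y$.
\item[(iii)] Perform $\omega$ rounds. In each round, run through the admissible pairs present at its start, and attach $S_1$ along a lift of each pair that is not conjugate to a pair already used.
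\end{enumerate}
Let $\Kb$ be the union. Both $\Kb$ and $K$ have cardinality $\kappa$, we have $D\times A\subseteq\Kb$, and $D$ is malnormal in $K$. Each admissible pair of $K$ is conjugate to exactly one attaching pair. The tower has limit length: if $K=X_{\alpha+1}$, a pair $(a,b)$ from the proof of Lemma \ref{tower}(d) would not be conjugate into $X_\alpha$, since $ab$ is hyperbolic.

\begin{proposition}\label{rigid}
The groups $K$ and $\Kb$ have the following properties.
\begin{enumerate}
\item[(1)] The lifted markers generate $\Kb$, and any two elements of $\Yb$ lie in a lifted marker. Any two markers of $K$ are joined by a finite chain of markers in which consecutive members meet non-trivially.
\item[(2)] $K$ is simple, and $\Kb$ is quasi-simple with center $A$.
\item[(3)] An endomorphism of $K$ is inner or has image conjugate into $D$. An endomorphism of $\Kb$ is inner or has image conjugate into $D\times A$.
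\end{enumerate}
\end{proposition}
\Pf (1) The first sentence holds by construction. For regular $a,a'\in K$, Lemma \ref{tower}(d) gives $b$ with $(a,b)$ and $(a',b)$ admissible. Each of these pairs lies in a marker, and this provides the chains.

(2) A non-trivial normal subgroup of $K$ contains a regular element $gg^b$, which lies in a marker. Markers are simple, so by (1) the normal subgroup contains all of them and equals $K$. Also $\Kb$ is perfect by (1).

(3) Let $\va\in\End K$ have image not conjugate into $D$. Then $\va$ is injective. Suppose that it maps a marker into $D^g$. By Lemma \ref{tower}(a),(c) and malnormality, every marker meeting this one non-trivially is also mapped into $D^g$. Then $\va K\subseteq D^g$ by (1), a contradiction. So composition with $\va$ preserves standard embeddings.

After a conjugation, $\va$ is the identity on $S_0$. For $(y,y')\in R$, the tuple $(c_1,c_2,\va y,\va y')$ is conjugate to some $(c_1,c_2,z,z')$ with $(z,z')\in R$. The conjugating element centralizes $(c_1,c_2)$ and is thus trivial. Hence $\va$ maps $Y$ to itself and preserves $R$. So $\va$ is the identity on $Y$, and therefore on $X_0$. The attaching tuples are pairwise non-conjugate and have trivial centralizers, so a standard embedding of $S_1$ or $S_2$ is determined by its restriction to $E_1$ or $E_2$. By induction along the tower, $\va$ is the identity.

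Now let $\psi\in\End\Kb$, and suppose that the image of the induced map $\psi':\Kb\to K$ is not conjugate into $D$. This image is non-abelian, so $\psi'A=1$ by Lemma \ref{tower}(b). By the first part, $\psi$ agrees modulo $A$ with an inner automorphism. As $\Kb$ is perfect, $\psi$ is inner. \Fp

The next lemma is needed only for statement (b) of the Introduction.

\begin{lemma}\label{subgroups}
A non-abelian simple subgroup $P\subseteq K$ which contains no marker is conjugate into $D$.
\end{lemma}
\Pf Put $P_\alpha=P\cap X_\alpha$, and let $P_{\alpha+1}$ act on the tree of $X_{\alpha+1}$. The stabilizer of a new vertex is a proper subgroup of a marker. By Lemma \ref{markers}(2), at most one edge at this vertex has non-trivial stabilizer. Collapsing all edges with non-trivial stabilizer therefore identifies no two old vertices. By (T3), $P_\alpha$ is a free factor of $P_{\alpha+1}$, and so a retract. Composing retractions, and taking unions at limits, we see that $P_\alpha$ is a retract of $P$. Thus $P_\alpha$ is $1$ or $P$. The same holds for every conjugate of $P$.

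Choose the least $\beta$ such that $X_\beta$ meets a conjugate of $P$ non-trivially. We may assume that $P\subseteq X_\beta$. If $\beta=\alpha+1$, then $P$ acts on the tree with trivial stabilizers of old vertices, and hence of edges. By (T3) and simplicity it lies in a marker, contrary to Lemma \ref{markers}(3). Hence $\beta=0$. By Kurosh's theorem $P$ is conjugate into $D$, $S_0$ or $F$, and only $D$ is possible. \Fp

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Amalgams and localizations}\label{s:amalgam}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $H$ is a non-abelian simple group containing no copy of $H\times H$, and $\kappa\ge|A|$ is an infinite cardinal with $\kappa^{|H|}=\kappa$. In particular $\kappa>|H|$. Let $\Kb$ be the group of Section \ref{s:rigid} for $D=H$.

We construct a continuous chain starting with $\Gb_0=H\times A$. Suppose that $m_\alpha:H\to\Gb_\alpha$ is a homomorphism which does not extend to $\Kb\to\Gb_\alpha$. It is non-trivial, and hence injective even modulo $A$. Let $\Cb$ be the centralizer of its image, and let $\Kb\circ\Cb$ be the central product in which the two copies of $A$ are identified. Using $m_\alpha$ to embed $H\times\Cb$ in $\Gb_\alpha$, we put
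$$\Gb_{\alpha+1}=\Gb_\alpha*_{H\times\Cb}(\Kb\circ\Cb),\qquad\text{so that}\qquad G_{\alpha+1}=G_\alpha*_{H\times C}(K\times C).$$
The inclusion $\iota_\alpha:\Kb\to\Gb_{\alpha+1}$ extends $m_\alpha$ and is the identity on $A$.

For $m_0$ we take the inclusion, which does not extend because $|K|>|H|$. We then perform $\max(\aleph_0,|H|^+)$ rounds. In each round we run through the homomorphisms from $H$ to the group present at its start, and treat those that still do not extend. There are at most $\kappa$ steps in a round. The union $\Gb$ has cardinality $\kappa$ and is generated by the groups $\iota_\alpha\Kb$. Since the number of rounds is a regular cardinal greater than $|H|$,
\begin{equation}\label{exists}
\text{every homomorphism $H\to\Gb$ extends to $\Kb$.}
\end{equation}
Our aim is to show that this extension is unique.

Let $T_\alpha$ be the Bass--Serre tree of $G_{\alpha+1}$, with base vertex $v_0=G_\alpha$. Again the vertices in the orbit of $v_0$ are \emph{old} and the others \emph{new}. The stabilizer of a new vertex $w$ is a conjugate $K_w\times C_w$ of $K\times C$. The group $C_w$ fixes all neighbours of $w$, while $K_w$ permutes them as $K$ permutes the cosets of $H$. Since $H$ is malnormal in $K$,
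\begin{equation}\label{two}
\text{an element which fixes two neighbours of $w$ lies in $C_w$.}
\end{equation}
Call a subgroup or an element of $G$ \emph{small} if it centralizes a copy of $H$ in $G$. Each $C_w$ is small.

\begin{lemma}\label{central}
Suppose that $P\subseteq G_\alpha$ centralizes no copy of $H$ in $G_\alpha$. Then every $g\in G$ with $P^g\subseteq G_\alpha$ lies in $G_\alpha$. In particular $\fc_GP\subseteq G_\alpha$, and $P$ is not small.
\end{lemma}
\Pf Take a counterexample $g\in G_{\beta+1}\setminus G_\beta$ with $\beta\ge\alpha$ minimal. Then $P$ fixes the distinct vertices $v_0$ and $gv_0$ of $T_\beta$. By (\ref{two}), $P\subseteq C_w$ for a neighbour $w$ of $v_0$. So $P$ centralizes $K_w\cap G_\beta\cong H$. This copy lies in $G_\alpha$ by the minimality of $\beta$, a contradiction. \Fp

We must show that $H\times H$ never appears, not even at a limit stage. For this we use the following substitute for a retraction $G\to H$.

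\begin{lemma}\label{fold}
There is a map $\theta:\bigcup_{g\in G}H^g\to H$ whose restriction to each $H^g$ is an isomorphism.
\end{lemma}
\Pf Fix $\alpha$. For each old vertex $v$ of $T_\alpha$ we choose $t_v\in G_{\alpha+1}$ with $t_vv=v_0$, by induction on the distance to $v_0$. Put $t_{v_0}=1$. If the geodesic from $v_0$ to $v$ ends with $v',w,v$, choose $k\in K_w$ with $kv=v'$ and put $t_v=t_{v'}k$. Then the elements $t_v$, for the neighbours $v$ of a given new vertex $w$, lie in one left coset of $K_w$.

If $x$ fixes an old vertex $v$, put $p_\alpha(x)=t_vxt_v^{-1}\in G_\alpha$. Two fixed neighbours of a new vertex $w$ give the same value, since then $x$ commutes with $K_w$ by (\ref{two}). The fixed set of $x$ is connected, so $p_\alpha(x)$ does not depend on $v$. The map $p_\alpha$ is the identity on $G_\alpha$. It sends each $G_{\alpha+1}$-conjugate of $H$ isomorphically onto a $G_\alpha$-conjugate of $H$.

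Now define $\theta_\alpha$ on the union of the $G_\alpha$-conjugates of $H$ by $\theta_0=\mathrm{id}$ and $\theta_{\alpha+1}=\theta_\alpha p_\alpha$. Each map extends the preceding ones, so we can take unions at limits and at the end. \Fp

\begin{proposition}\label{nosquare}
The following holds for every term $G_\gamma$, including $G$ itself.
\begin{enumerate}
\item[(a)] If $P_1,P_2\subseteq G_\gamma$ are finitely generated small subgroups with $[P_1,P_2]=1$, then $P_1P_2$ is conjugate in $G_\gamma$ to a subgroup of $H$. In particular, small elements of $G_\gamma$ are conjugate in $G_\gamma$ into $H$.
\item[(b)] $G_\gamma$ contains no copy of $H\times H$.
\end{enumerate}
\end{proposition}
\Pf Assume (b) for all $\alpha<\gamma$.

(a) Conjugate $P_1P_2$ within $G_\gamma$ into the earliest possible term, and suppose that this is $G_{\alpha+1}$. By (b) for $G_\alpha$, the groups $C_w$ of $T_\alpha$ contain no copy of $H$. By Lemma \ref{central}, $P_i$ centralizes a copy $H_i\subseteq G_{\alpha+1}$ of $H$.

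We claim that $P_i$ fixes an old vertex. If $P_i$ had a hyperbolic element, then $H_i$ would preserve its axis. Being non-abelian simple, $H_i$ would fix this line pointwise and so lie in some $C_w$, which is impossible. Hence $P_i$ fixes a vertex by (T1). If it fixes no old vertex, it fixes a unique new vertex $w$. Then $H_i\subseteq K_w\times C_w$, and in fact $H_i\subseteq K_w$. The projection of $P_i$ to $K_w$ is non-trivial and centralizes $H_i$. By Lemma \ref{tower}(b), $H_i$ lies in a conjugate of the distinguished subgroup $H$ of $K_w$. By malnormality this conjugate contains the projection of $P_i$. Thus $P_i$ fixes a neighbour of $w$. This contradiction proves the claim.

The fixed tree of $P_1$ is $P_2$-invariant. Its vertex nearest to a fixed vertex of $P_2$ is fixed by both groups. Suppose that this is a new vertex $w$. By the claim, each $P_i$ fixes a neighbour of $w$. If $P_1$ fixes only one neighbour, then $P_2$ fixes it too. Otherwise $P_1$ fixes all neighbours by (\ref{two}). In every case $P_1P_2$ fixes an old vertex and is conjugate into $G_\alpha$, contrary to minimality. So the earliest term is $G_0=H$.

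(b) Let $P\subseteq G_\gamma$ be a copy of $H\times H$. By (a), any two elements of $P$ lie in a common conjugate of $H$. Hence $\theta$ restricts to an injective homomorphism $P\to H$, contrary to the hypothesis on $H$. \Fp

Thus no copy of $H$ in $G$ is small.

\begin{proposition}\label{maps}
Every non-trivial homomorphism $\va:\Kb\to\Gb$ is conjugate to some $\iota_\alpha$. In particular, it is injective and is the identity on $A$.
\end{proposition}
\Pf Say that $y\in G_{\alpha+1}$ is \emph{anchored} at a new vertex $w$ of $T_\alpha$ if $w$ is its only fixed vertex. This means that $y\in K_w\times C_w$ has regular first component. Such an element is not small, by Proposition \ref{nosquare}(a). Property FA and Lemma \ref{tower}(a),(c) give an alternative:
\begin{itemize}
\item[$(*)$] A copy of $S_i$ in $G_{\alpha+1}$ either fixes an old vertex of $T_\alpha$, or lies in some $K_w\times C_w$ and projects onto a marker of $K_w$. In the second case all its non-trivial elements are anchored at $w$.
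\end{itemize}

The induced map $\va':\Kb\to G$ is non-trivial, so its kernel lies in $A$. Suppose that it sends every lifted marker into a conjugate of $H$. Then $\theta\va'$ is injective on every lifted marker, and hence on $\Yb$ by Proposition \ref{rigid}(1). This contradicts $\kappa>|H|$.

So there is a lifted marker $S$ with $\va'S$ not conjugate into $H$. Conjugate $\va$ so that $\va'S$ lies in the earliest possible term $G_{\alpha+1}$. The second case of $(*)$ then holds for some $w$. The group $\va'A$ centralizes $\va'S$, so it lies in $G_{\alpha+1}$ by Lemma \ref{central}, and it fixes $w$. Its projection to $K_w$ centralizes a marker and is therefore trivial. Thus $\va'A\subseteq C_w$.

Let $S'$ be a lifted marker whose image in $K$ meets that of $S$ non-trivially. Since $\va'A\subseteq C_w$, the group $\va'S'$ contains an element $y$ anchored at $w$. Let $\beta\ge\alpha$ be minimal with $\va'S'\subseteq G_{\beta+1}$. Suppose that $\beta>\alpha$. Then $y$ fixes the base vertex of $T_\beta$, so by $(*)$ the group $\va'S'$ fixes an old vertex of $T_\beta$. By minimality this is not the base vertex. Hence $y$ fixes two old vertices and is small by (\ref{two}), a contradiction. So $\beta=\alpha$, and by $(*)$ all non-trivial elements of $\va'S'$ are anchored at $w$.

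Repeating this along the chains of Proposition \ref{rigid}(1), we get $\va'\Kb\subseteq K_w\times C_w$. The component $\Kb\to C_w$ kills $H$ by Proposition \ref{nosquare}(b), so it is trivial. After a further conjugation, $\va=\iota_\alpha\psi$ for some $\psi\in\End\Kb$ whose image is not conjugate into $H\times A$. By Proposition \ref{rigid}(3), $\psi$ is inner. \Fp

\begin{proposition}\label{unique}
Every homomorphism $H\to\Gb$ extends uniquely to $\Kb$.
\end{proposition}
\Pf Existence is (\ref{exists}). The trivial map has only the trivial extension, as $\Kb$ is quasi-simple. Given two extensions of a non-trivial map, we may assume by Proposition \ref{maps} that they are $\iota_\beta$ and the conjugate $\iota_\alpha^g$, with $\alpha\le\beta$. Then $m_\beta=m_\alpha^g$. Copies of $H$ are not small, so $g\in\Gb_\beta$ by Lemma \ref{central}. If $\alpha<\beta$, then $\iota_\alpha^g$ extends $m_\beta$ inside $\Gb_\beta$, contrary to the choice of $m_\beta$. Hence $\alpha=\beta$, and $g$ lies in the centralizer $\Cb$ used at this step. Therefore $\iota_\alpha^g=\iota_\beta$. \Fp

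%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Symmetric groups and localizations}\label{s:sym}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section is independent of the previous two. We construct a simple group $H$ on which a large supply of functions can be evaluated at the elements of any localization.

Fix an infinite cardinal $\mu$ and put $\lambda=(2^\mu)^+$. Let $\Omega=\{1,\dots,6\}\times\lambda$, with \emph{blocks} $\Omega_i=\{i\}\times\lambda$. Put $\Pi=\Sym\Omega$, and let $\Pi_i$ be the pointwise stabilizer of $\Omega_i$. Let $B$ consist of the permutations that move at most $2^\mu$ points, and put $\Sigma=\Pi/B$. We use a theorem of Bertram and Moran (see \cite[Section 1]{DG81}):
\begin{itemize}
\item[(BM)] If $p\in\Pi$ has infinite support and the support of $s\in\Pi$ has no larger cardinality, then $s$ is a product of four conjugates of $p$.
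\end{itemize}
In particular, each element of $\Sigma$ is a product of four conjugates of any non-trivial element. For a group $P$ and a set $I$, we write $P^I$ for the group of all functions $I\to P$ under pointwise multiplication.

\begin{lemma}\label{present}
For every set $I$, the six subgroups $\Pi_i^I$ generate $\Pi^I$. Any map $e$ from their union to a group, which is a homomorphism on each of them, extends to a homomorphism on $\Pi^I$.
\end{lemma}
\Pf Call an element of $\Pi^I$ \emph{elementary} if all its coordinates are supported on the same two blocks. A \emph{piece} is a subset of a block such that both it and its complement in the block have cardinality $\lambda$. A bijection from a piece onto a block extends to a permutation of any union of two blocks that contains both.

Let $x\in\Pi$ be supported on $t\ge3$ blocks, one of them $\Omega_i$. Choose a piece $\Delta\subseteq\Omega_i$ such that $x\Delta$ is a piece. There are $\tau,\tau'$, each supported on two of the $t$ blocks, with $\tau\Delta=\Omega_i$ and $\tau'x=\tau$ on $\Delta$. Then $\tau'x\tau^{-1}$ is supported on the other $t-1$ blocks. Hence $x$ is a product of at most nine permutations, each supported on two of the $t$ blocks. Apply this in each coordinate, and split $I$ into finitely many parts according to the blocks used. We find that the elementary elements generate $\Pi^I$, and that those in $\Pi_i^I$ generate $\Pi_i^I$.

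It remains to show that a relation $x_l\cdots x_1=1$ among elementary elements implies $e(x_l)\cdots e(x_1)=1$. In each coordinate choose a piece $\Delta$ such that all the sets $x_j\cdots x_1\Delta$ are pieces. Then choose $\tau_0,\dots,\tau_l$, each supported on $\Omega_1$ and one further block, such that
$$\tau_0\Delta=\Omega_1,\qquad \tau_jx_j\cdots x_1=\tau_0\ \text{ on }\Delta,\qquad\tau_l=\tau_0 .$$
Split $I$ into finitely many parts on which these further blocks are constant, and factor each $x_j$ accordingly. Any two elementary elements lie in a common $\Pi_i^I$, so factors belonging to different parts have commuting images under $e$. We may therefore treat each part separately and assume that the $\tau_j\in\Pi^I$ are elementary.

Now $\tau_j,x_j,\tau_{j-1}$ involve at most five blocks. So $y_j=\tau_jx_j\tau_{j-1}^{-1}$ satisfies $e(y_j)=e(\tau_j)e(x_j)e(\tau_{j-1})^{-1}$. All the $y_j$ lie in $\Pi_1^I$, and hence
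$$e(\tau_0)\,e(x_l)\cdots e(x_1)\,e(\tau_0)^{-1}=e(y_l)\cdots e(y_1)=e(y_l\cdots y_1)=1,$$
as required. \Fp

Put $U=\Omega\setminus\Omega_6$. Take a set $\Omega^+\supseteq U$ of cardinality $(2^\lambda)^+$, and let $\Pi^+$ be the group of permutations of $\Omega^+$ that move at most $2^\lambda$ points. We regard $\Pi_6=\Sym U$ as a subgroup of both $\Pi$ and $\Pi^+$. By a \emph{model} we mean an elementary submodel of cardinality $\mu$ of $(\mathcal H(\chi),\in)$, for a fixed sufficiently large regular $\chi$, which has all these objects as elements. The next lemma compresses $\Omega^+\setminus U$ into the block $\Omega_6$.

\begin{lemma}\label{model}
Every subset of $\Sigma$ of cardinality at most $\mu$ is contained in a model $M$ which admits a homomorphism $r:\Pi^+\cap M\to\Pi\cap M$ with the following properties.
\begin{enumerate}
\item[(1)] $r$ is the identity on $\Pi_6\cap M$.
\item[(2)] To each infinite $Z\subseteq\Omega^+\setminus U$ with $Z\in M$ and $|Z|\le2^\lambda$ there corresponds a set $Z^r\subseteq\Omega_6$ with $Z^r\in M$. Disjoint sets correspond to disjoint sets. If $c\in\Pi^+\cap M$ is supported on $U'\cup Z$, where $U'\subseteq U$, then $r(c)$ is supported on $U'\cup Z^r$.
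\end{enumerate}
\end{lemma}
\Pf Let $\Lambda\subseteq\Pi^+$ be a subgroup of cardinality at most $\mu$. Call a $\Lambda$-invariant set $\Theta$, with $U\subseteq\Theta\subseteq\Omega^+$ and $|\Theta|=\lambda$, \emph{full} if each orbit outside $\Theta$ is isomorphic, as a $\Lambda$-set, to $\lambda$ orbits contained in $\Theta\setminus U$. This forces $|\Theta\setminus U|=\lambda$. There are at most $2^\mu$ types of orbits, so every subset of $\Omega^+$ of cardinality at most $\lambda$ lies in a full set: of each type, add all the orbits missing $U$ if there are at most $\lambda$, and $\lambda$ of them otherwise. If $\Theta$ is full and $\Theta'\supseteq\Theta$ is invariant of cardinality $\lambda$, then counting orbits gives a $\Lambda$-equivariant bijection $\Theta'\to\Theta$ which is the identity on $U$.

We choose models $M_0\subseteq M_1\subseteq\cdots$, sets $\Theta_0\subseteq\Theta_1\subseteq\cdots$ with $\Theta_j$ full for $\Lambda_j=\Pi^+\cap M_j$, and bijections $\beta_j:\Theta_j\to\Omega$ which are the identity on $U$. Start with any such data for which $M_0$ contains the given subset. At stage $j$, define $r_j:\Lambda_j\to\Pi$ by $r_j(c)=\beta_jc\beta_j^{-1}$. Choose $M_{j+1}\supseteq M_j\cup r_j(\Lambda_j)$, and then $\Theta_{j+1}$. Let $\beta_{j+1}$ be the composite of $\beta_j$ with a $\Lambda_j$-equivariant bijection $\Theta_{j+1}\to\Theta_j$ as above. Then $r_{j+1}$ extends $r_j$.

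Put $M=\bigcup M_j$ and $r=\bigcup r_j$. Clearly (1) holds. For (2), choose $d\in\Pi^+\cap M$ with support $Z$, and let $Z^r$ be the support of $r(d)$. Then $Z^r=\beta_j(Z\cap\Theta_j)$ for all large $j$, and (2) follows. \Fp

Fix $M$ and $r$ as in the lemma, and put
$$H=\Sigma\cap M .$$
This group is the image of $\Pi\cap M$, and it is non-abelian simple by (BM) and elementarity. For the rest of the section, let $H\subseteq G$ be a localization.

By uniqueness, the extension of homomorphisms from $H$ to $G$ is compatible with conjugation by elements of $G$. So an element which centralizes the image of a homomorphism $H\to G$ also centralizes the image of its extension. Applying this twice, we see that commuting homomorphisms have commuting extensions. Hence every homomorphism $H^k\to G$ extends uniquely to $G^k\to G$. By the same argument,
\begin{itemize}
\item[$(**)$] extension from $H^k$ to $G^k$ respects conjugation by elements of $G$, commutation of homomorphisms, and pointwise products of commuting homomorphisms.
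\end{itemize}

For $c\in\Pi^+\cap M$, let $\hat c\in H$ be the image of $r(c)$. For a homomorphism $m:\Sigma^k\to\Pi^+$ with $m\in M$, let $\hat m:G^k\to G$ be the extension of $h\mapsto\widehat{m(h)}$. A \emph{polynomial} is an expression
$$w(x)=W(m_1(x),\dots,m_l(x);c_1,\dots,c_n)\qquad(x\in\Sigma^k),$$
where $W$ is a group word and the $m_j$ and $c_j$ are as above. We abbreviate it to $W(m(x);c)$. For $g\in G^k$ we put $\hat w(g)=W(\hat m(g);\hat c)$.

The following permutations will be used twice. Let $\Delta\in M$ be a non-empty subset of $\Omega^+$ with $|\Delta|\le2^\lambda$. Identify $\Sigma^k\times\Z\times\Delta$ with a subset of $\Omega^+$, by a map belonging to $M$, so that $(1,0,\delta)=\delta$ and all other points lie outside $U$. These other points form the \emph{auxiliary set}. For a function $f:\Sigma^k\to\Sym\Delta$ and for $y\in\Sigma^k$, define $[f],\rho(y),\tau\in\Pi^+$ by
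\begin{align*}
{[f]}(x,n,\delta)&=(x,n,f(x)\delta)&&(n\ge1),\\
\rho(y)(x,n,\delta)&=(yx,n,\delta)&&(n\ge1),\\
\tau(1,n,\delta)&=(1,n+1,\delta)&&(n\in\Z),
\end{align*}
all other points being fixed. The maps $f\mapsto[f]$ and $\rho$ are homomorphisms, $[f]$ commutes with $\Sym\Delta$, and
\begin{equation}\label{shift}
[f]^{\rho(y)}=[\,x\mapsto f(yx)\,],\qquad [f]^\tau=f(1)\,[f].
\end{equation}

\begin{lemma}\label{transfer}
If a polynomial $w$ satisfies $w(x)=1$ for all $x\in\Sigma^k$, then $\hat w(g)=1$ for all $g\in G^k$.
\end{lemma}
\Pf Let $\Delta$ contain the supports of all $c_j$ and all $m_j(x)$. Put $u_j=[m_j]$. Let $c_j'$ and $m_j'(y)$ be the permutations $[f]$ for the constant functions $f$ with values $c_j$ and $m_j(y)$, respectively. All these objects belong to $M$. The hypothesis gives $W(u;c')=1$, and hence $W(\hat u;\hat c')=1$.

The image of $\rho$ commutes with the $c'_j$ and with the images of the homomorphisms $m_j'$. By (\ref{shift}) we have $u_j\rho(y)u_j^{-1}=\rho(y)m_j'(y)$. By $(**)$ these relations pass to $G^k$. Thus conjugation by $\hat\rho(g)$ fixes $\hat c'_j$ and sends $\hat u_j$ to $\hat m'_j(g)\hat u_j$. It follows that
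\begin{equation}\label{first}
W(\hat m'(g)\hat u;\hat c')=1.
\end{equation}
Again by (\ref{shift}), conjugation by $\tau$ sends $m_j'(y)$ to $m_j(y)m'_j(y)$ and $c'_j$ to $c_jc'_j$. It fixes $u_j$, because $m_j(1)=1$. Conjugating (\ref{first}) by $\hat\tau$ and using $(**)$, we obtain
$$W(\hat m(g)\hat m'(g)\hat u;\hat c\hat c')=1 .$$
The elements $\hat m_j(g)$ and $\hat c_j$ commute with all of $\hat m'_i(g)$, $\hat c'_i$ and $\hat u_i$. So the left side is the product of $\hat w(g)$ and the left side of (\ref{first}). Hence $\hat w(g)=1$. \Fp

\begin{proposition}\label{evaluate}
For every $g\in G$ there is a homomorphism $e_g:\Sigma^\Sigma\cap M\to G$ which sends the identity function of $\Sigma$ to $g$.
\end{proposition}
\Pf All functions in this proof belong to $M$, and $k$ is $1$ or $2$. We first define $e_g(f)$ for $g\in G^k$ and $f:\Sigma^k\to\Pi_6$. Taking $\Delta=U$ in (\ref{shift}), we get
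\begin{equation}\label{poly}
f(y)=[f]^{\rho(y)\tau}\bigl([f]^{\rho(y)}\bigr)^{-1},
\end{equation}
so $f$ is represented by a polynomial. Put $e_g(f)=\hat w(g)$ for any polynomial $w$ representing $f$. By Lemma \ref{transfer} this is well defined, and it is a homomorphism in $f$. It has the following properties.
\begin{enumerate}
\item[(E1)] If $f$ is constant with value $c$, then $e_g(f)=cB$.
\item[(E2)] If $h\in H^k$, then $e_h(f)=f(h)B$.
\item[(E3)] If $f$ is a function of one variable, then $e_{(g,g')}$ sends the functions $f(x)$, $f(x')$ and $f(xx')$ of $(x,x')$ to $e_g(f)$, $e_{g'}(f)$ and $e_{gg'}(f)$, respectively.
\end{enumerate}
The first two follow from Lemma \ref{model}(1). For (E3), substitute $m_j(x)$, $m_j(x')$ or $m_j(x)m_j(x')$ for $m_j(x)$ in a polynomial representing $f$, and use that $\hat m_j$ is a homomorphism.

Let $\Sym\{1,\dots,6\}$ act on the first coordinate of $\Omega$, and let $\sigma=(5\ 6)$. We claim that $e_g(f)$ commutes with $\sigma B$ if $f$ takes values in $\Pi_5\cap\Pi_6$. Apply (\ref{poly}) with $\Delta=\Omega_1\cup\dots\cup\Omega_4$ twice, using disjoint auxiliary sets $Z_1$ and $Z_2$. By Lemma \ref{model}(2) and $(**)$, the element $e_g(f)$ commutes with $sB$ whenever $s\in\Pi\cap M$ is supported on $(\Omega_5\cup\Omega_6)\setminus Z_i^r$ for $i=1$ or $i=2$. Write $\sigma=s_1s_2$, where $s_2$ consists of the transpositions of $\sigma$ that meet $Z_1^r$, and $s_1$ of the others. Then $s_i\in M$ and the support of $s_i$ misses $Z_i^r$. This proves the claim.

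If $f$ takes values in $\Pi_i$, choose a permutation $\pi$ of the blocks with $\pi(i)=6$, and put $e_g(f)=e_g(\pi f\pi^{-1})^{\pi B}$. By (E1) this does not depend on $\pi$. If $f$ takes values in $\Pi_i\cap\Pi_j$ with $i\neq j$, choose $\pi$ with $\pi(i)=6$ and $\pi(j)=5$. Comparing $\pi$ with $\sigma\pi$, the claim shows that the two definitions agree.

Lemma \ref{present} says that $\Pi^I$ is presented by the multiplication tables of the groups $\Pi_i^I$. Factorizations, and derivations of relations, are finite objects. So by elementarity the lemma remains true for $I=\Sigma^k$ when all the groups are intersected with $M$. Thus $e_g$ extends to a homomorphism on the $\Pi$-valued functions. Properties (E1)--(E3) persist, since they are equalities of homomorphisms which hold on generators.

Choose $p\in B\cap M$ moving $2^\mu$ points. By (BM) and elementarity, every $B$-valued function is a product of four conjugates of the constant function $p$. It is therefore killed by $e_g$, by (E1). So $e_g$ is defined on the $\Sigma$-valued functions.

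Finally, put $\psi(g)=e_g(\mathrm{id}_\Sigma)$ for $g\in G$. By (E3),
$$\psi(gg')=e_{(g,g')}(xx')=e_{(g,g')}(x)\,e_{(g,g')}(x')=\psi(g)\psi(g').$$
By (E2), the endomorphism $\psi$ is the identity on $H$. Since $H\subseteq G$ is a localization, $\psi$ is the identity on $G$. \Fp

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Centers and localizations of simple groups}\label{s:main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We can now prove the statements of the Introduction, beginning with the main one.

\begin{theorem}\label{main}
Let $H$ be a non-abelian simple group with no subgroup isomorphic to $H\times H$, and let $A$ be any abelian group. For every infinite cardinal $\kappa\ge|A|$ with $\kappa^{|H|}=\kappa$ there is a localization $H\subset\Gb$ such that $\Gb$ is perfect, $|\Gb|=\kappa$ and $\fz\Gb\cong A$.
\end{theorem}
\Pf Let $\Gb$ be the group of Section \ref{s:amalgam}. It has cardinality $\kappa$, and it is perfect because it is generated by the groups $\iota_\alpha\Kb$. Lemma \ref{central}, applied to $P=H=G_0$, gives $\fc_GH=1$. Hence $\fz\Gb=A$.

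Suppose that two endomorphisms of $\Gb$ agree on $H$. By Proposition \ref{unique} they agree on $\iota_0\Kb$, which contains $\Gb_0$. If they agree on $\Gb_\alpha$, then they agree on $m_\alpha H$, hence on $\iota_\alpha\Kb$, and hence on $\Gb_{\alpha+1}$. So they are equal.

It remains to extend a homomorphism $\va:H\to\Gb$, which we may assume non-trivial. We construct compatible extensions $\va_\alpha:\Gb_\alpha\to\Gb$ which are the identity on $A$, and such that $\va_\alpha\iota_\beta$ is non-trivial for all $\beta<\alpha$. The choice of $\va_0$ is forced, and at limits we take unions.

Suppose that $\va_\alpha$ is given. We claim that the kernel $N$ of the induced map $G_\alpha\to G$ is free. We have $N\cap H=1$. So by Proposition \ref{nosquare}(a), $N$ has no non-trivial small element. Let $\beta<\alpha$, and let $w$ be a new vertex of $T_\beta$. Proposition \ref{maps}, applied to $\va_\alpha\iota_\beta$, gives $N\cap K_w=1$. Hence $N\cap(K_w\times C_w)$ centralizes $K_w$. It therefore lies in the small group $C_w$ and is trivial. By (T3), $N\cap G_{\beta+1}$ is the free product of $N\cap G_\beta$, some conjugates of it, and a free group. By induction on $\beta$, the groups $N\cap G_\beta$ have an increasing continuous chain of free bases. This proves the claim.

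A free group contains no copy of $H$, so $\va_\alpha m_\alpha$ is non-trivial. Let $\eta:\Kb\to\Gb$ be its unique extension. By Proposition \ref{maps}, $\eta$ is the identity on $A$. If $c$ lies in the centralizer $\Cb$ of $m_\alpha H$ in $\Gb_\alpha$, then the conjugate of $\eta$ by $\va_\alpha(c)$ also extends $\va_\alpha m_\alpha$, and so equals $\eta$. Thus $\eta$ and the restriction of $\va_\alpha$ to $\Cb$ define a homomorphism on $\Kb\circ\Cb$. It agrees with $\va_\alpha$ on $H\times\Cb$, and we obtain $\va_{\alpha+1}$. The union of the maps $\va_\alpha$ is the required endomorphism of $\Gb$. \Fp

For many groups $H$ the construction of Section \ref{s:rigid} already suffices, and the localization is then quasi-simple. We identify $H$ with its group of inner automorphisms.

\begin{theorem}\label{quasi}
Let $H$ be a countable non-abelian simple group which is the only copy of $H$ in $\Aut H$. Let $A$ be any abelian group, and let $\kappa\ge|A|,|\Aut H|$ be an infinite cardinal.
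\begin{itemize}
\item[(a)] There is a localization $H\subset K$ with $K$ simple, complete, co-hopfian and of cardinality $\kappa$.
\item[(b)] It can be chosen to lift to a localization $H\subset\Kb$, where $\Kb$ is a perfect central extension of $K$ with $\fz\Kb\cong A$.
\end{itemize}
\end{theorem}
\Pf Choose the groups $S_i$ so that none embeds in $H$, and construct $\Kb$ for $D=\Aut H$. By Proposition \ref{rigid}(2), $\Kb$ is quasi-simple with center $A$.

There is no non-trivial homomorphism $\Kb\to D$. Indeed, such a map would be injective on $H$ and on $S_0$. It would send $H$ onto the normal subgroup $H$ of $D$, and so would send the normal closure $\Kb$ of $H$ into $H$. This contradicts the choice of $S_0$. By Proposition \ref{rigid}(3), all non-trivial endomorphisms of $K$ and of $\Kb$ are therefore inner. In particular $K$ is complete and co-hopfian.

By Lemma \ref{subgroups} and the hypothesis, every copy of $H$ in $K$ is conjugate to $H$. Since $\Aut H\subseteq K$, every non-trivial homomorphism $H\to K$ extends to an inner automorphism. This automorphism is unique, because $\fc_KH=\fc_DH=1$ by malnormality. The trivial map extends only to the trivial map. This proves (a).

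A non-trivial homomorphism $H\to\Kb$ agrees modulo $A$ with the restriction of a unique inner automorphism of $\Kb$. As $H$ is perfect, it equals this restriction. This proves (b). \Fp

The hypothesis of Theorem \ref{quasi} holds if $H$ is countable and co-hopfian and $\Out H$ is solvable. This includes the groups of \cite{FR18} and, by the solution of the Schreier conjecture, all finite non-abelian simple groups. In these two cases $\Kb$ can be taken countable when $A$ is countable.

Finally we show that Theorem \ref{main} does not extend to all simple groups.

\begin{theorem}\label{centerless}
Every group $P$ embeds in a non-abelian simple group $H$, with $|H|\le|P|+\aleph_0$, such that no localization of $H$ has a non-trivial abelian normal subgroup. In particular, every localization of $H$ has trivial center.
\end{theorem}
\Pf Take $\mu=|P|+\aleph_0$ in Section \ref{s:sym}. A free action of $P$ on $\Omega$ embeds $P$ in $\Sigma$. By Lemma \ref{model} we may assume that $P\subseteq H=\Sigma\cap M$. Let $H\to G$ be a localization. If this map is trivial, then the identity of $G$ and the trivial endomorphism coincide, so $G=1$. Otherwise it is injective, and Proposition \ref{evaluate} applies.

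Since $\Sigma$ is non-abelian simple, each $1\ne x\in\Sigma$ has a conjugate that does not commute with it. By (BM) there are functions $a,b_1,\dots,b_4:\Sigma\to\Sigma$ such that
$$x=\prod_{j=1}^4\,[x,x^{a(x)}]^{b_j(x)}\qquad\text{for all }x\in\Sigma .$$
By elementarity they can be chosen in $M$. For $g\in G$, applying $e_g$ to this identity gives
$$g=\prod_{j=1}^4\,[g,g^{e_g(a)}]^{e_g(b_j)} .$$
If $g$ lies in an abelian normal subgroup of $G$, the right side is trivial. \Fp

We have not shown that the hypothesis of Theorem \ref{main} is necessary for a given $H$, and we obtain quasi-simple localizations only under the hypothesis of Theorem \ref{quasi}. This leaves two questions.

\begin{problem}
Which simple groups containing their own direct square have localizations with every prescribed center? Is this the case for the finitary alternating group on a countably infinite set, or for Thompson's group $V$?
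\end{problem}

\begin{problem}
Can the group $\Gb$ in Theorem \ref{main} always be taken quasi-simple?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Ba60} G. Baumslag, Some aspects of groups with unique roots, {\it Acta Math.} {\bf 104} (1960), 217--303.

\bibitem{Cas00} C. Casacuberta, On structures preserved by idempotent transformations of groups and homotopy types, in: {\it Crystallographic Groups and Their Generalizations}, Contemp. Math. {\bf 262}, Amer. Math. Soc., 2000.

\bibitem{Far96} E. Dror Farjoun, {\it Cellular Spaces, Null Spaces and Homotopy Localization}, Lecture Notes in Math. {\bf 1622}, Springer, 1996.

\bibitem{DG81} M. Droste and R. G\"obel, Products of conjugate permutations, {\it Pacific J. Math.} {\bf 94} (1981), 47--60.

\bibitem{FR18} R. Flores and J. L. Rodr\'{\i}guez, On localizations of quasi-simple groups with given countable center, arXiv:1810.11400.

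\bibitem{FF26} F. Fournier-Facio, An improved characterisation of inner automorphisms of groups, arXiv:2604.05728.

\bibitem{GRS02} R. G\"obel, J. L. Rodr\'{\i}guez and S. Shelah, Large localizations of finite simple groups, {\it J. Reine Angew. Math.} {\bf 550} (2002), 1--24.

\bibitem{GS02} R. G\"obel and S. Shelah, Constructing simple groups for localizations, {\it Comm. Algebra} {\bf 30} (2002), 809--837.

\bibitem{GT12} R. G\"obel and J. Trlifaj, {\it Approximations and Endomorphism Algebras of Modules}, 2nd ed., de Gruyter, 2012.

\bibitem{HM83} P. de la Harpe and D. McDuff, Acyclic groups of automorphisms, {\it Comment. Math. Helv.} {\bf 58} (1983), 48--71.

\bibitem{IK26} S. O. Ivanov and G. Kadantsev, A non-nilpotent localization of a finite $p$-group, arXiv:2610.16241.

\bibitem{Lib00} A. Libman, A note on the localization of finite groups, {\it J. Pure Appl. Algebra} {\bf 148} (2000), 271--274.

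\bibitem{Ob96} V. N. Obraztsov, Embedding into groups with well-described lattices of subgroups, {\it Bull. Austral. Math. Soc.} {\bf 54} (1996), 221--240.

\bibitem{Ol91} A. Yu. Ol'shanskii, {\it Geometry of Defining Relations in Groups}, Kluwer, 1991.

\bibitem{Pr08} A. J. Prze\'zdziecki, Large localizations of finite groups, {\it J. Algebra} {\bf 320} (2008), 4270--4280.

\bibitem{Pr10} A. J. Prze\'zdziecki, An ``almost'' full embedding of the category of graphs into the category of groups, {\it Adv. Math.} {\bf 225} (2010), 1893--1913.

\bibitem{RST02} J. L. Rodr\'{\i}guez, J. Scherer and J. Th\'evenaz, Finite simple groups and localization, {\it Israel J. Math.} {\bf 131} (2002), 185--202.

\bibitem{RSV06} J. L. Rodr\'{\i}guez, J. Scherer and A. Viruel, Non-simple localizations of finite simple groups, {\it J. Algebra} {\bf 305} (2006), 765--774.

\bibitem{Se80} J.-P. Serre, {\it Trees}, Springer, 1980.

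\bibitem{VPH65} P. Vop\v enka, A. Pultr and Z. Hedrl\'{\i}n, A rigid relation exists on any set, {\it Comment. Math. Univ. Carolinae} {\bf 6} (1965), 149--155.

\end{thebibliography}

\end{document}
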